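\documentclass[11pt]{article}
\usepackage[a4paper,vmargin={3cm,3cm},hmargin={2.2cm,2.2cm}]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vphi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mbar}{\overline{m}}

\title{An elementary proof of sharpness for parking on random trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Contat showed that the phase transition for parking on critical Galton--Watson
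trees, with car arrivals depending on the degrees, is sharp: away from
criticality the flux satisfies exponential deviation bounds. We give a short
proof of this theorem. An induction on the height replaces the Newton--Puiseux
analysis of the subcritical phase, and a Taylor expansion of order two replaces
the differential equation that locates the transition. We also show that the
exponential moment of the offspring law, used implicitly in the original
subcritical argument, is necessary.
\end{abstract}

\section{Introduction}

The parking problem goes back to the work of Konheim and Weiss \cite{KW} on
hashing. On random trees it has a phase transition, found by Lackner and
Panholzer \cite{LP} and studied in solvable cases in \cite{CG,GP,Jones}. Curien
and H\'enard \cite{CH} located the transition on critical Galton--Watson trees
with i.i.d.\ arrivals, as conjectured by Goldschmidt and Przykucki \cite{GP}.
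Contat \cite{C} then allowed the arrivals to depend on the degrees and proved, as
her main result, that the transition is sharp.

The purpose of this note is to give an elementary proof of her sharpness theorem
(Theorem~\ref{thm:sharp}). We assume no earlier result on parking, and we also
prove the description of the three phases (Theorem~\ref{thm:phase}). All comments
on \cite{C} refer to its arXiv version of December 2020.

\paragraph{The model and its phase transition.}
Each vertex of a finite rooted plane tree is a spot for one car. Cars arrive on
the vertices, drive towards the root, and stop at the first free spot. The
\emph{flux} $\vphi(\mathbf t)$ is the number of cars that leave the tree
$\mathbf t$. Whatever the order of the cars, a vertex visited by $x$ cars passes
on $(x-1)_+$ of them, and it is \emph{parked} when $x\geq1$.

Let $\nu$ be an offspring law with mean $1$ and variance
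$\Sigma^2\in(0,\infty)$, and let $\cT$ be the associated Galton--Watson tree.
Given the tree, the vertices receive independent numbers of cars, with law
$\mu_{(k)}$ at a vertex with $k$ children. Our trees always carry their arrivals.
We write $\cT_n$ for $\cT$ conditioned to have $n$ vertices, for those $n$ such
that $q_n=\P(|\cT|=n)>0$.

Let $N$ be the number of children of the root of $\cT$ and $L$ the number of cars
arriving there. As in \cite{C}, we assume that $\P(N\geq1,\,L\neq1)>0$ and that
\begin{equation}\label{HL}\tag{$H_L$}
\E[z^L]<\infty\quad\text{for some }z>1 .
\end{equation}
Put
\[
m=\E[L],\qquad \mbar=\E[NL],\qquad v=\E[L(L-1)].
\]
These are the quantities $\E_\nu[m]$, $\E_{\overline\nu}[m]$ and
$\E_\nu[\sigma^2+m^2-m]$ of \cite{C}. Finally, set
\[
\Theta=(1-\mbar)^2-\Sigma^2v,\qquad
c=m-\P(\text{the root of $\cT$ is parked}).
\]

\begin{theorem}[The three phases, \cite{C,CH}]\label{thm:phase}
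Suppose that $\mbar\leq1$. Then $c=0$ if $\Theta\geq0$, and $c>0$ if $\Theta<0$.
Moreover $\vphi(\cT_n)/n\to c$ in probability, and:
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c||c|c|c|}
\hline
 & subcritical, $\Theta>0$ & critical, $\Theta=0$ & supercritical, $\Theta<0$\\
\hline\hline
$\E[\vphi(\cT)]$ & $(1-\mbar-\sqrt\Theta)/\Sigma^2$ & $(1-\mbar)/\Sigma^2$ & $\infty$\\
\hline
$\vphi(\cT_n)$ & converges in law & $\to\infty$ in probability, & $\sim cn$ in probability\\
 & & unless $L=2-N$ a.s. & \\
\hline
\end{tabular}
\end{center}
\end{theorem}

The exception in the critical column is not listed in \cite{C}, but it is needed.
If $L=2-N$, then $\Theta=0$ and every vertex passes on exactly one car.

\paragraph{Sharpness.}
The subcritical part of the main theorem involves the condition
\begin{equation}\label{HN}\tag{$H_N$}
\E[s^N]<\infty\quad\text{for some }s>1 .
\end{equation}

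\begin{theorem}[Exponential bounds for the flux, \cite{C}]\label{thm:sharp}
Suppose that $\mbar\leq1$ and fix $\eps>0$.
\begin{enumerate}
\item[(i)] If $\Theta<0$, then $c>0$ and, for some $\delta>0$ and all large $n$,
\[ \P\big(|\vphi(\cT_n)-cn|\geq\eps n\big)\leq e^{-\delta n}. \]
\item[(ii)] If $\Theta>0$ and \eqref{HN} holds, then, for some $\delta>0$ and all
large $n$,
\[ \P\big(\vphi(\cT)\geq\eps n\big)\leq e^{-\delta n}. \]
\end{enumerate}
\end{theorem}

Condition \eqref{HN} is not written in \cite[Theorem 2]{C}, but the proof there
uses it. That proof needs a function $F(x,y)$ with $F(0,y)=\E[(1+y)^N]-1-y$ to be
analytic at the origin. Nothing is lost by stating the condition: \emph{when
\eqref{HN} fails, the bound in (ii) is false}, except in the trivial case
$L\leq1$ a.s., where the flux is zero (Remark~\ref{rem:nec}). The corresponding
bound for $\cT_n$ holds in all three phases without \eqref{HN}
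(Proposition~\ref{prop:conc}).

\paragraph{Comparison with earlier proofs.}
The proof of Theorem~\ref{thm:sharp} in \cite{C}, the only one we know in this
generality, has three parts. We replace each of them.
\begin{itemize}
\item The sign of $c$ is found there, following \cite{CH}, from arrival times, a
spinal decomposition and a differential equation. Here it comes from Taylor's
formula (Proposition~\ref{prop:super}).
\item Concentration in $\cT_n$ is derived there from Aldous' sin-tree and Sanov's
theorem for Markov chains. Here Chernoff's bound for i.i.d.\ sums is enough
(Proposition~\ref{prop:conc}).
\item The subcritical bound is obtained there by resolving a singular point of an
analytic curve with Newton--Puiseux series and applying Pringsheim's theorem.
Here it is a short induction (Lemma~\ref{lem:barrier}), which does not even
require knowing that $c=0$.
\end{itemize}
The last point is the main novelty. Propositions~\ref{prop:super}
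and~\ref{prop:conc} and Section~\ref{sec:LD} form the whole proof of
Theorem~\ref{thm:sharp}. Proposition~\ref{prop:mean} and Section~\ref{sec:law}
serve only to complete Theorem~\ref{thm:phase}.

Several ingredients are borrowed. The recursion at the root and its generating
function equation appear in \cite{GP,CG,C}, and the expansion of that equation to
order two is the first step of the Newton--Puiseux analysis in \cite{C}. The
second moment recursion below is a truncated form of the variance computation
behind the conjecture in \cite{GP}. Truncation in height, with the resulting
recursion for the mean, was used on supercritical trees by Bahl, Barnet and Junge
\cite{BBJ}. Combining two recursions to eliminate the mass at zero is a familiar
device for the Derrida--Retaux model, going back to \cite{CEGM}. The depth-first
coding of fringe subtrees is used as in \cite{C,J16}, and Section~\ref{sec:law}
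follows the strategy of \cite{CH}.

\section{The phase transition and the fringe subtrees}\label{sec:PT}

\subsection{Mean flux and occupation of the root}

Let $X$ be the number of cars that visit the root of $\cT$, so that
$\vphi:=\vphi(\cT)=(X-1)_+$. Let $X_h$ and $\vphi_h$ be the same quantities when
we keep only the cars arriving at height less than $h$. They vanish for $h=0$ and
are nondecreasing in $h$. Since $\cT$ is a.s.\ finite, they are eventually equal
to $X$ and $\vphi$. By the branching property,
\[
X_{h+1}=L+\sum_{i=1}^N\vphi_h^{(i)},
\]
where the $\vphi^{(i)}_h$ are independent copies of $\vphi_h$, independent of
$(N,L)$. For $s,z>0$, put
\[
G(s,z)=\E[s^Nz^L],\quad p_h=\P(X_h=0),\quad a_h=\E[\vphi_h],\quad
b_h=\E[\vphi_h(\vphi_h-1)],\quad f_h(z)=\E[z^{\vphi_h}].
\]
As $h\to\infty$ we have $p_h\to p:=\P(X=0)$, $a_h\to a:=\E[\vphi]$ and
$f_h(z)\to f(z):=\E[z^\vphi]$, the last two limits being possibly infinite. Note
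that $c=m-1+p$.

If $x\geq0$ is an integer and $y=(x-1)_+$, then
\[
y=x-1+\one_{x=0},\qquad y(y-1)+2y=x(x-1),\qquad z^{y+1}=z^x+(z-1)\one_{x=0}.
\]
Take $x=X_{h+1}$ and use $\E[N]=1$ and $\E[N(N-1)]=\Sigma^2$. This gives
\begin{align}
a_{h+1}&=a_h+m-1+p_{h+1},\label{eq:a}\\
b_{h+1}+2a_{h+1}&=b_h+\Sigma^2a_h^2+2\mbar a_h+v,\label{eq:b}\\
zf_{h+1}(z)&=G(f_h(z),z)+(z-1)p_{h+1}.\label{eq:f}
\end{align}
In particular all the $a_h$ and $b_h$ are finite. We now introduce
\[
D(s,z)=G(s,z)-sz+(1-m)(z-1),\qquad Q(\lambda)=\Sigma^2\lambda^2-2(1-\mbar)\lambda+v .
\]
The discriminant of $Q$ is $4\Theta$. At $(1,1)$ the function $D$ and its
gradient vanish, while $\partial_{ss}D=\Sigma^2$, $\partial_{sz}D=\mbar-1$ and
$\partial_{zz}D=v$. Taylor's formula therefore reads
\begin{equation}\label{eq:taylor}
D(1+\lambda x,1+x)=\frac{x^2}{2}\Big(Q(\lambda)+o(1+\lambda^2)\Big)
\qquad\text{as }(\lambda x,x)\to(0,0).
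\end{equation}
This holds for $x<0\leq\lambda$, because $N$ and $L$ have second moments, so that
$G$ is $C^2$ on $[0,1]^2$. Under \eqref{HN} it also holds for $x>0$. Indeed, by
\eqref{HL} and the Cauchy--Schwarz inequality, the power series $G$ then
converges in a neighborhood of $(1,1)$.

\begin{prop}[Positivity of $c$]\label{prop:super}
Either $c>0$ and $a=\infty$, or else $c=0$ and $a$ is a finite root of $Q$. In
particular, $\Theta<0$ implies $c>0$ and $a=\infty$.
\end{prop}

\begin{proof}
By \eqref{eq:a}, the nonnegative increments $a_{h+1}-a_h$ converge to $c$. Hence
$c\geq0$, and $a=\infty$ if $c>0$.

Suppose that $c=0$, that is $p=1-m$. Letting $h\to\infty$ in \eqref{eq:f} gives
$D(f(z),z)=0$ for $0<z<1$. As $z\uparrow1$ we have $f(z)\to1$ and
$\lambda_z:=(1-f(z))/(1-z)\to a$. So \eqref{eq:taylor}, with $x=z-1$, yields
\[ \frac{Q(\lambda_z)}{1+\lambda_z^2}\longrightarrow0 . \]
If $a$ were infinite, this ratio would tend to $\Sigma^2>0$. Thus $a<\infty$ and
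$Q(a)=0$. Finally, $Q$ has no real root when $\Theta<0$.
\end{proof}

\begin{prop}[Value of the mean flux]\label{prop:mean}
If $\mbar\leq1$ and $\Theta\geq0$, then $c=0$ and
$a=(1-\mbar-\sqrt\Theta)/\Sigma^2$.
\end{prop}

\begin{proof}
The number $\lambda=(1-\mbar-\sqrt\Theta)/\Sigma^2$ is the smallest root of $Q$,
and $\lambda\geq0=a_0$. If $a_h\leq\lambda$, then \eqref{eq:b} and
$b_{h+1}\geq b_h$ give $2a_{h+1}\leq\Sigma^2\lambda^2+2\mbar\lambda+v=2\lambda$.
Hence $a\leq\lambda$. By Proposition~\ref{prop:super}, $c=0$ and $a$ is a root of
$Q$, so $a=\lambda$.
\end{proof}

\subsection{Fringe subtrees and concentration of the flux}

We use the following classical estimate, see e.g.\ \cite[Section 2]{ADJ}. With
$d=\gcd\{k:\nu_k>0\}$, the size of $\cT$ is always congruent to $1$ modulo $d$,
and along such integers
\begin{equation}\label{eq:size}
q_n\sim\frac{d}{\Sigma\sqrt{2\pi}}\;n^{-3/2}.
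\end{equation}

\begin{prop}[Concentration in every phase]\label{prop:conc}
For every $\eps>0$ there is $\delta>0$ such that
$\P(|\vphi(\cT_n)-cn|\geq\eps n)\leq e^{-\delta n}$ for all large $n$.
\end{prop}

\begin{proof}
Let $(N_i,L_i)_{i\geq1}$ be independent copies of $(N,L)$. Read the pairs of
index $i,i+1,\dots$ as the degrees and arrivals of a tree in depth-first order,
stopping when the tree is complete. This defines a copy $\cT^{i}$ of $\cT$. Let
$I_i$ be the indicator that its root is parked. On the event $\{|\cT^{1}|=n\}$,
the trees $\cT^{1},\dots,\cT^{n}$ are the subtrees of descendants of the $n$
vertices of $\cT^1$. Each car either parks or leaves, so on this event
\[ \vphi(\cT^{1})=\sum_{i=1}^n(L_i-I_i). \]
Without conditioning, each summand has mean $c$. Choose $M$ with
$\P(|\cT|>M)\leq\eps/2$, and bound $I_i$ from below and above by
\[
I_i^-=I_i\one_{|\cT^{i}|\leq M}\qquad\text{and}\qquad
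I_i^+=I_i^-+\one_{|\cT^{i}|>M}.
\]
The variables $U_i^\pm=L_i-I_i^\pm$ have means within $\eps/2$ of $c$. Hence, if
$|\cT^1|=n$ and $|\vphi(\cT^1)-cn|\geq\eps n$, then for one of the two signs and
one of the $M$ residues $r$,
\[
\Big|\sum_{i\leq n,\ i\equiv r\bmod M}\big(U_i^\pm-\E[U_i^\pm]\big)\Big|
\geq\frac{\eps n}{2M}.
\]
Now $U_i^\pm$ is a fixed function of the pairs of index $i,\dots,i+M-1$, so the
terms of this sum are i.i.d. They have an exponential moment, by \eqref{HL} and
$|U^\pm_i|\leq L_i+1$. By Chernoff's bound, each of these $2M$ events has
probability at most $2e^{-\gamma n}$, for some $\gamma>0$ independent of $n$. The
probability in the statement is thus at most $4Me^{-\gamma n}/q_n$, and we
conclude by \eqref{eq:size}.
\end{proof}

\section{Exponential bounds for the parking process}\label{sec:LD}

\subsection{The supercritical phase}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(i)]
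Proposition~\ref{prop:super} gives $c>0$, and Proposition~\ref{prop:conc} gives
the bound.
\end{proof}

\subsection{The subcritical phase}

We want to bound $f_h(z)$ uniformly in $h$ for some $z>1$. The obstacle in
\eqref{eq:f} is the unknown term $p_{h+1}$. By \eqref{eq:a}, it exceeds $1-m$ by
exactly the increment of the mean. That increment is in turn controlled by the
increment of $f_h(z)$.

\begin{lemma}[Barrier]\label{lem:barrier}
If $z>1$ and $s\geq1$ satisfy $D(s,z)\leq0$, then $\E[z^{\vphi}]\leq s$.
\end{lemma}

\begin{proof}
Write $f_h=f_h(z)\geq1$. We show by induction that $f_h\leq s$, starting from
$f_0=1$. Assume that $f_h\leq s$. Then $f_{h+1}$ is finite by \eqref{eq:f},
because $G(s,z)<\infty$. For integers $j\geq i\geq0$ we have
$(z-1)(j-i)\leq z^j-z^i$. Since $\vphi_{h+1}\geq\vphi_h$, it follows that
\[ (z-1)(a_{h+1}-a_h)\leq f_{h+1}-f_h . \]
Substitute $p_{h+1}=1-m+a_{h+1}-a_h$ in \eqref{eq:f} and apply this inequality:
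\[ (z-1)f_{h+1}\leq G(f_h,z)-f_h+(1-m)(z-1). \]
The right-hand side can only increase if $f_h$ is replaced by $s$, because
\[ G(s,z)-G(f_h,z)=\E\big[(s^N-f_h^N)z^L\big]\geq\E[N](s-f_h)=s-f_h . \]
Therefore $(z-1)f_{h+1}\leq D(s,z)+(z-1)s\leq(z-1)s$. This completes the
induction, and the lemma follows by monotone convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(ii)]
Take $\lambda=(1-\mbar)/\Sigma^2\geq0$, so that $Q(\lambda)=-\Theta/\Sigma^2<0$.
By \eqref{eq:taylor} we can fix $x>0$ with $D(1+\lambda x,1+x)<0$.
Lemma~\ref{lem:barrier} and Markov's inequality then give
\[ \P(\vphi\geq t)\leq(1+\lambda x)(1+x)^{-t}\qquad\text{for all }t\geq0 . \]
Any positive $\delta<\eps\ln(1+x)$ is suitable.
\end{proof}

\begin{remark}[The lemma is optimal and \eqref{HN} is necessary]\label{rem:nec}
Suppose that $f(z)<\infty$ for some $z>1$, as is the case whenever the bound in
Theorem~\ref{thm:sharp}(ii) holds. Then $a<\infty$, so $p=1-m$ by
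Proposition~\ref{prop:super}. Monotone convergence in \eqref{eq:f} gives
$D(f(z),z)=0$. Together with Lemma~\ref{lem:barrier}, this shows that for every
$z>1$
\[ \E[z^\vphi]=\inf\{s\geq1: D(s,z)\leq0\},\qquad\text{where }\inf\emptyset=\infty. \]
It also shows that $f(z)<\infty$ implies $\E[f(z)^N]\leq G(f(z),z)<\infty$. If
$\P(L\geq2)>0$, then $f(z)>1$, and \eqref{HN} follows.

For a concrete example, let $\nu$ have finite variance and a polynomial tail, and
let $L$ be independent of $N$ and Poisson with mean $0<\alpha<1/(1+\Sigma)$. Then
\eqref{HL} holds and $\Theta=(1-\alpha)^2-\Sigma^2\alpha^2>0$, but $\vphi(\cT)$
has no exponential moment.
\end{remark}

\section{Application to the limit law of the flux}\label{sec:law}

Propositions~\ref{prop:super}, \ref{prop:mean} and~\ref{prop:conc} prove all of
Theorem~\ref{thm:phase} except the subcritical and critical entries of its last
line. We now deduce these from the value of $a$, without assuming \eqref{HN}. As
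in \cite{CH}, we follow the cars along the path to a uniform vertex and treat the
two halves of this path separately. The letter $C$ denotes constants that depend
only on $\nu$.

Let $\P(\overline N=k,\overline L=i)=k\,\P(N=k,L=i)$. A \emph{block} is a vertex
with $\overline L$ arrivals and $\overline N$ slots for children. One slot,
chosen uniformly, is left open, and the others receive independent copies of
$\cT$. Let $B_1,B_2,\dots$ be independent blocks and $\cT'$ an independent copy
of $\cT$. Build $\cT(h)$ by plugging each of $B_2,\dots,B_h,\cT'$ into the open
slot of its predecessor, and mark the root of $\cT'$. For $h=0$ we take $\cT'$
alone.

The size bias cancels the uniform choice of slots, so
$\P(\cT(h)=(\mathbf t,x))=\P(\cT=\mathbf t)$ for every vertex $x$ at height $h$
in $\mathbf t$. If $V_n$ is a uniform vertex of $\cT_n$, then for every set $A$
of marked trees
\begin{equation}\label{eq:spine}
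\P\big((\cT_n,V_n)\in A\big)
=\frac1{nq_n}\sum_{h\geq0}\P\big(\cT(h)\in A,\ |\cT(h)|=n\big).
\end{equation}

Let $Z_j+1$ be the number of cars that reach the root of $B_j$ from within $B_j$,
and let $S_j=Z_1+\dots+Z_j$, with $S_0=0$. When $\mbar\leq1$ and $\Theta\geq0$,
Proposition~\ref{prop:mean} gives
\[ \E[Z_1]=\mbar+\Sigma^2a-1=-\sqrt\Theta . \]
Let $\psi_j$ be the flux out of the ancestor at height $j$ of the marked vertex.
Then $\psi_{j-1}=(Z_j+\psi_j)_+$, so
\begin{equation}\label{eq:lindley}
\vphi(\cT(h))=\max(S_0,\dots,S_{g-1},S_g+\psi_g)\qquad\text{for }0\leq g\leq h .
\end{equation}

Fix possible values for the first $k$ blocks, with $\ell$ vertices in total. The
integer $\ell$ is also the sum of their degrees, so it is a multiple of $d$. By
\eqref{eq:spine}, the probability that $(\cT_n,V_n)$ begins with these blocks is
their probability under the law of $(B_1,\dots,B_k)$, multiplied by
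$(n-\ell)q_{n-\ell}/(nq_n)$. This factor tends to $1$ by \eqref{eq:size}. Hence
$V_n$ has height at least $k$ with probability tending to $1$, and the first $k$
blocks of $(\cT_n,V_n)$ converge in law to $(B_1,\dots,B_k)$.

Let $M_{n,k}$ be the value of $\max_{j\leq k}S_j$ computed from these blocks, with
$M_{n,k}=0$ if $V_n$ has height less than $k$. We have shown that
\begin{equation}\label{eq:local}
\vphi(\cT_n)\geq M_{n,k}\qquad\text{and}\qquad
M_{n,k}\xrightarrow[n\to\infty]{(d)}\max_{j\leq k}S_j .
\end{equation}

\subsection{Critical case: divergence}

\begin{proof}[End of the proof of Theorem~\ref{thm:phase} for $\Theta=0$]
The walk $S$ is centered. Unless $Z_1=0$ a.s., its supremum is a.s.\ infinite,
and \eqref{eq:local} shows that $\vphi(\cT_n)\to\infty$ in probability.

Suppose that $Z_1=0$ a.s. Given $(\overline N,\overline L)$, the variable $Z_1$
is $\overline L-1$ plus a sum of $\overline N-1$ independent copies of $\vphi$.
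As $\P(\overline N\geq2)>0$, the flux $\vphi$ is a.s.\ equal to the integer $a$,
and $L=1-a(N-1)$ on $\{N\geq1\}$. The assumption $\P(N\geq1,L\neq1)>0$ rules out
$a=0$, and $L\geq0$ rules out $a\geq2$. So $a=1$. The one-vertex tree then has
flux $1$, which forces $L=2$ on $\{N=0\}$. Thus $L=2-N$ a.s.
\end{proof}

\subsection{Subcritical case: convergence}

\begin{proof}[End of the proof of Theorem~\ref{thm:phase} for $\Theta>0$]
We start with two size estimates. By the Otter--Dwass formula and
\cite[Lemma 2.1]{J06}, both recalled in \cite[Section 2]{ADJ}, the probability
that $r\geq1$ independent copies of $\cT$ have $\ell$ vertices in total is at
most $Cr\ell^{-3/2}e^{-r^2/(C\ell)}$. It is therefore at most
$C\min(r\ell^{-3/2},r^{-2})$.

Now $g\geq1$ blocks consist of $g$ vertices and $R_g$ copies of $\cT$, where
$R_g$ is a sum of $g$ nonnegative i.i.d.\ variables of mean $\Sigma^2$. In
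particular $\P(R_g\leq\Sigma^2g/2)$ decays exponentially in $g$. Conditioning on
the number of copies of $\cT$, we get
\begin{equation}\label{eq:two}
\P(|\cT(h)|=n)\leq\frac{C(h+1)}{n^{3/2}}\quad\text{for }h\leq n/2,\qquad
\sup_\ell\P(|B_1|+\dots+|B_g|=\ell)\leq\frac C{g^2}.
\end{equation}

Put $\eta=\sqrt\Theta/2$. By the strong law of large numbers, $S^*=\sup_jS_j$ is
a.s.\ finite, and both
\[
\alpha_k=\P(S_j>-\eta j\text{ for some }j\geq k)\qquad\text{and}\qquad
\beta_g=\P(S^*+\vphi(\cT')>\eta g)
\]
decrease to $0$. Let $k\geq1$, $h\geq2k$ and $g=\lfloor h/2\rfloor$. By
\eqref{eq:lindley}, we have $\vphi(\cT(h))=\max_{j\leq k}S_j$ outside the two
events
\[
\{S_j>-\eta j\text{ for some }k\leq j\leq g\}\qquad\text{and}\qquad\{\psi_g>\eta g\}.
\]
The first has probability at most $\alpha_k$. The second has probability at most
$\beta_g$, since $\psi_g$ has the law of $\vphi(\cT(h-g))\leq S^*+\vphi(\cT')$.

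The first event does not involve the last $g$ blocks, and the second does not
involve the first $g$ blocks. In each case, condition on everything except these
$g$ blocks and use \eqref{eq:two}. This gives
\[
\P\Big(\vphi(\cT(h))\neq\max_{j\leq k}S_j,\ |\cT(h)|=n\Big)
\leq\frac{C(\alpha_k+\beta_g)}{h^2}.
\]
Fix $\eps>0$. In \eqref{eq:spine}, use this bound for $h>\eps\sqrt n$ and the
first bound of \eqref{eq:two} for $h\leq\eps\sqrt n$. Since
$1/(nq_n)\leq C\sqrt n$, we obtain
\[
\limsup_{n\to\infty}\P\big(\vphi(\cT_n)\neq M_{n,k}\big)
\leq C\Big(\eps^2+\frac{\alpha_k}{\eps}\Big).
\]
Let $k\to\infty$ and then $\eps\to0$. In view of \eqref{eq:local},
$\vphi(\cT_n)$ converges in law to $S^*$.
\end{proof}

\end{document}
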